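\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\W}{\mathbb W}
\newcommand{\Wl}{\overline{\mathbb W}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
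\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Characters of Weyl modules for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Weyl modules of Calixto, Lemay and Savage for the current superalgebra $\fsl(m|n)[t]$, $m,n\ge2$. We filter the global Weyl modules, taken in their natural one-parameter family, by explicit pieces, and we realize these pieces through coherent cohomology on convolution varieties of lattices. For $n=2$ and all $m$ we prove a vanishing theorem on these varieties. It yields a formula, in terms of $q$-difference operators, for the graded character of every global Weyl module of $\fsl(m|2)[t]$ whose highest weight lies off one hyperplane. For all $m$ and $n$, we also compute the dimensions of the local Weyl modules that satisfy a coprimality condition.
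\end{abstract}

\subjclass[2020]{17B65, 17B10, 14F17.}
\keywords{Lie superalgebra, current algebra, Weyl module, graded character, affine Grassmannian.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weyl modules are the universal integrable highest weight modules for loop and current algebras. Once Chari and Pressley had introduced them in \cite{CP01}, the central problem was to find their dimensions and characters. This was done for $\fsl_m$ in \cite{CL06} and for simply laced Lie algebras in \cite{FL07}. In these cases the graded local Weyl modules are Demazure modules, and the global Weyl modules are free over polynomial rings. For $\fsl_m$, their characters can be obtained by applying $q$-difference operators to the constant function \cite{DFK18}.

Weyl modules for basic Lie superalgebras were defined by Calixto, Lemay and Savage \cite{CLS19}, and the general theory was continued in \cite{BCM19}. Quantum analogues appear in \cite{Zha14}. Dimension and character formulas have been obtained for $\mathfrak{osp}(1|2)$ and $\fsl(2|1)$, and for certain fusion products (see \cite{FM17,Kus18,BrCM,RS}). We know of no such formula for the Weyl modules of a Lie superalgebra of defect greater than one.

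Here we consider $\g=\fsl(m|n)$, $m,n\ge2$. We use the system of simple roots constructed in \cite{CLS19}, which is obtained from the distinguished system by one odd reflection. Let $\gamma$ be the odd root that this reflection makes positive.

We first reduce the global Weyl modules $W(\lambda)$ to certain quotients $M(\mu)$, indexed by the dominant weights $\mu$ of $\fsl_m\oplus\fsl_n$ (Theorem~\ref{thm:filtration} and Corollary~\ref{cor:reduction}). We then realize every $M(\mu)$ as the top cohomology of a sheaf on a convolution variety (Theorem~\ref{thm:geometric}). This takes the place of the identification of Weyl modules with Demazure modules. It gives the dimensions of a large class of local Weyl modules (Corollary~\ref{cor:local}). These results hold for all $m$ and $n$.

Next, we take $n=2$ and prove that all the other cohomology groups vanish (Theorem~\ref{thm:vanishing}). Our main result follows (Theorem~\ref{thm:main}). Put $u_i=e^{\epsilon_i}$, $y_j=e^{\delta_j}$ and $(q)_k=(1-q)\cdots(1-q^k)$, and define operators
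\begin{equation}\label{eq:T}
(T_cf)(u;y)=\sum_{\substack{I\subseteq\{1,\dots,m\}\\ |I|=c}}\ \prod_{i\in I}\frac{u_i(1+y_1/u_i)(1+y_2/u_i)}{\prod_{i'\notin I}(1-u_{i'}/u_i)}\cdot f\big|_{u_i\mapsto q^{-1}u_i\ (i\in I)}
\end{equation}
and functions $h_b$ by
\begin{equation}\label{eq:h}
\sum_{b\ge0}h_bx^b=\prod_{r\ge0}\frac{\prod_{i=1}^m(1+xq^r/u_i)}{(1-xq^r/y_1)(1-xq^r/y_2)}.
\end{equation}
If $\mu$ has coordinates $(a_1,\dots,a_{m-1};b)$, then the graded character of $M(\mu)$ is, up to an explicit monomial,
\[
\frac{T_1^{a_1}\cdots T_{m-1}^{a_{m-1}}h_b}{(q)_{a_1}\cdots(q)_{a_{m-1}}}.
\]
For every $\lambda$ with $\lambda(H_\gamma)\ne0$, the graded character of $W(\lambda)$ is an explicit finite sum built from these functions.

Setting $y_1=y_2=0$ in \eqref{eq:T} recovers, up to conventions, the raising operators of \cite{DFK18}. Nevertheless, the cohomology behaves differently in the super case. It does not vanish on the individual fibres of the convolution variety. We show instead that on a fibre it spreads over at most as many extra degrees as there are collisions between the two kinds of parameters. The acyclicity lemma of Peskine and Szpiro then gives vanishing for the whole family.

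Several of our tools come from elsewhere. In the non-super case, the relation between global Weyl modules and Beilinson--Drinfeld Schubert varieties is treated in \cite{DFF21}. We use the Schur--Weyl duality of \cite{FKM}, together with the change of parity in polynomial functors that underlies super duality \cite{CW12}. Lemma~\ref{lem:window} is an instance of Teleman's quantization argument \cite{Tel00,HL15}. Vanishing theorems for exterior powers of tautological bundles on Quot schemes, related to Proposition~\ref{prop:taut}, are proved in \cite{MOS,MN}.

We do not solve the character problem for $\fsl(m|n)$ in full. The following questions remain open.
\begin{enumerate}
\item When $\lambda(H_\gamma)=0$, we obtain the character of the quotient $M(\mu)$ for all $\mu$, but that of $W(\lambda)$ only if $\min(a_{m-1},b)\le1$.
\item The vanishing theorem fails for $n\ge3$ (Remark~\ref{rmk:n3}). Hence, for $m,n\ge3$, a further idea is needed to extract characters from Theorem~\ref{thm:geometric}.
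\item The characters of the global modules do not determine those of all their fibres, so the local Weyl modules outside Corollary~\ref{cor:local} are still to be computed.
\end{enumerate}

\section{Preliminaries}

In this section, we fix notation and establish the facts about non-super Weyl modules that we need. For a vector space $E$ we write $E[t]=E\otimes\C[t]$. Symmetric and exterior powers of superspaces are taken in the super sense.

\subsection{The superalgebra}

Let $V=\C^m$ and $V'=\C^n$ have bases $e_1,\dots,e_m$ and $e_{\bar1},\dots,e_{\bar n}$. We have $\g=\fsl(m|n)=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_{-1}=V^*\otimes V'$ and $\g_0$ is the sum of $\fs=\fsl_m\oplus\fsl_n$ and a one-dimensional centre. Let $\g=\n^-\oplus\h\oplus\n^+$ be the triangular decomposition given by the ordering
\[
\epsilon_1,\dots,\epsilon_{m-1},\ \delta_1,\ \epsilon_m,\ \delta_2,\dots,\delta_n .
\]
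For the simple root $\gamma=\delta_1-\epsilon_m$, put $X_\gamma=E_{\bar1m}$, $Y_\gamma=E_{m\bar1}$ and $H_\gamma=E_{mm}+E_{\bar1\bar1}$. Write $\n^+=\fu\oplus\C X_\gamma$, where $\fu$ is the sum of the other positive root spaces. Then $\fu$ is normalized by $X_\gamma$ and $Y_\gamma$, and $\fu\oplus\C Y_\gamma$ is the nilradical of the distinguished Borel subalgebra.

Since $\h=(\h\cap\fs)\oplus\C H_\gamma$, a weight $\lambda\in\h^*$ is determined by $\lambda(H_\gamma)$ and by
\[
\mu=\lambda|_{\h\cap\fs}=\sum_{i=1}^{m-1}a_i\omega_i+\sum_{j=1}^{n-1}b_j\omega'_j .
\]
We always assume that $\mu$ is dominant integral. The restriction of $\gamma$ is $\omega_{m-1}+\omega_1'$. Set
\[
\mu_k=\mu-k(\omega_{m-1}+\omega'_1),\qquad e(\mu)=\min(a_{m-1},b_1),
\]
so that, for $k\ge0$, the weight $\mu_k$ is dominant exactly when $k\le e(\mu)$.

\begin{defn}[Weyl modules \cite{CLS19}]
The \emph{global Weyl module} $W(\lambda)$ is the $\g[t]$-module with a generator $w$ and relations
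\begin{equation}\label{eq:rel}
\n^+[t]w=0,\qquad hw=\lambda(h)w\quad(h\in\h),\qquad Y_\eta^{\lambda(H_\eta)+1}w=0,
\end{equation}
where $\eta$ runs over the simple roots of $\fs$. For $\psi\in\h[t]^*$ extending $\lambda$, the \emph{local Weyl module} $W(\psi)$ has the further relations $xw=\psi(x)w$, $x\in\h[t]$.
\end{defn}

The module $W(\lambda)$ is graded by the root lattice of $\gl(m|n)$ and by the degree in $t$. We record these gradings by $u_i=e^{\epsilon_i}$, $y_j=e^{\delta_j}$ and $q$. Graded characters of highest weight $\g[t]$-modules are normalized so that the generator contributes $1$.

\subsection{Weyl modules for $\fsl_r[t]$}\label{sec:even}

In this subsection $V=\C^r$, with $r\ge2$ arbitrary. We identify dominant weights with partitions $\alpha$ of length $\ell(\alpha)<r$, and let $a_i$ be the number of columns of length $i$. Let $\W(\alpha)$ and $\Wl(\alpha)$ be the global and the graded local Weyl module, with generator $v$. We extend them to $\gl_r[t]$ by requiring $E_{rr}[t]v=0$. The following facts are known (see \cite{CP01,CL06,CFK10,FKM}).
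\begin{itemize}
\item The module $\W(\alpha)$ is free of rank $\prod_i\binom ri^{a_i}$ over its highest weight algebra $A_\alpha=\bigotimes_i\C[z_{i,1},\dots,z_{i,a_i}]^{S_{a_i}}$.
\item Its fibres are the local Weyl modules. When the parameters $z_{i,p}$ are split into two groups with no value in common, the fibre is the tensor product of the two corresponding local Weyl modules.
\item The fibre at $0$ is $\Wl(\alpha)$. Its graded character is the Macdonald polynomial $P_\alpha(u;q,0)$, and $(E_{i+1,i}\otimes t^j)v=0$ in it for $j\ge a_i$.
\end{itemize}

Let $\cH_d=\C S_d\ltimes\C[x_1,\dots,x_d]$. If $K$ is an $\cH_d$-module and $\sE$ is a superspace, then $\sE^{\otimes d}\otimes_{S_d}K$ is a $\gl(\sE)[t]$-module, on which $g\otimes t^j$ acts by $\sum_pg^{(p)}\otimes x_p^j$. By \cite[Th.~C]{FKM}, for $\sE=\C^r$ and $r>d$ this is an equivalence from graded $\cH_d$-modules onto a Serre subcategory of graded $\fsl_r[t]$-modules. For $|\alpha|=d$, let $K_\alpha$ and $\overline K_\alpha$ correspond to $\W(\alpha)$ and $\Wl(\alpha)$. By the same theorem, $\cH_d$ has a finite filtration by direct sums of shifts of the $K_\alpha$. Put
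\[
F_\alpha(\sE)=\sE^{\otimes d}\otimes_{S_d}K_\alpha,\qquad \overline F_\alpha(\sE)=\sE^{\otimes d}\otimes_{S_d}\overline K_\alpha .
\]
For any $r$, the module $F_\alpha(\C^r)$ is generated by $v$, being the part of a Weyl module of larger rank whose weights involve only $\epsilon_1,\dots,\epsilon_r$. Comparing ranks over the highest weight algebra, we see that it is $\W(\alpha)$ if $\ell(\alpha)<r$, a direct sum of global Weyl modules for $\fsl_r[t]$ if $\ell(\alpha)=r$, and zero otherwise. In particular,
\begin{equation}\label{eq:tensor}
V[t]^{\otimes d}\text{ has a finite filtration by direct sums of global Weyl modules.}
\end{equation}

The first part of the next lemma is a case of the Gelfand--Tsetlin filtration of \cite{CL06}.

\begin{lemma}\label{lem:pieri}
\begin{enumerate}
\item The restriction of $\overline K_\alpha$ to $\cH_{d-1}$ has a filtration by modules $\overline K_{\alpha-\epsilon_i}$.
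\item If $\ell(\alpha)+1<r$ and $N\ge1$, then $(V[t]/t^N)\otimes\Wl(\alpha)$ is the cokernel of an injective map between two modules that have finite filtrations by modules $\Wl(\alpha+\epsilon_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $r>d$, the restriction corresponds to the part of $\overline F_\alpha(\C^{r+1})$ of degree one in $e_{r+1}$. This part is generated over $\fsl_r[t]$ by the vectors $v_{ij}=(E_{r+1,i}\otimes t^j)v$. Order the pairs $(i,j)$ lexicographically. Modulo the submodule generated by the later vectors, $v_{ij}$ generates a quotient of $\Wl(\alpha-\epsilon_i)$. This quotient is zero for $j\ge a_i$, because then $(E_{i+1,i}\otimes t^j)v=0$. The dimension of the part in question is $\sum_ia_i\dim\Wl(\alpha-\epsilon_i)$, so none of the remaining quotients is proper.

(2) Let $L=V[t]\otimes\Wl(\alpha)$, and let $L_i$ be the submodule generated by $e_1[t]\otimes v,\dots,e_i[t]\otimes v$. Then $L_r=L$. Filtering $L_i/L_{i-1}$ by powers of $t$, acting on the first factor, gives quotients of $\Wl(\alpha+\epsilon_i)$ generated by the vectors $e_it^j\otimes v$. For $i>1$ and $j\ge a_{i-1}$ we have $e_it^j\otimes v=(E_{i,i-1}\otimes t^j)(e_{i-1}\otimes v)\in L_{i-1}$. The Pieri rule \cite[VI.6.24]{Mac95} gives
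\[
\ch V\cdot P_\alpha=P_{\alpha+\epsilon_1}+\sum_{i>1}(1-q^{a_{i-1}})P_{\alpha+\epsilon_i},
\]
so again none of the remaining quotients is proper. The required map is the inclusion of $t^NL/t^NL_1\cong L/L_1$ in $L/t^NL_1$.
\end{proof}

Let $R(\alpha)\subseteq V^*[t]\otimes\W(\alpha)$ be the $(\fsl_r[t],A_\alpha)$-submodule generated by $e_r^*[t]\otimes v$. It is stable under multiplication by $t$ on the first factor.

\begin{lemma}\label{lem:presentation}
Let $\ell(\alpha)<r$ and let $\sE$ be a superspace. The action of $\Hom(V,\sE)[t]$ induces an isomorphism
\[
\big(S(V^*[t]\otimes\sE)\otimes\W(\alpha)\big)\big/\big\langle R(\alpha)\otimes\sE\big\rangle\ \cong\ F_\alpha(V\oplus\sE),
\]
where the brackets denote the $S(V^*[t]\otimes\sE)$-submodule generated.
\end{lemma}

\begin{proof}
In each degree, the statement asserts the exactness of a sequence of polynomial functors of $\sE$. By Schur--Weyl duality, we may therefore assume that $\sE$ is even. Then $S(V^*[t]\otimes\sE)\otimes\W(\alpha)$ is a parabolically induced $\gl(V\oplus\sE)[t]$-module. The vectors $(E_{r+1,r}\otimes f)v$, $f\in\C[t]$, are singular in it, and they generate the submodule in brackets. The quotient thus satisfies the defining relations of the global Weyl module $F_\alpha(V\oplus\sE)$, onto which it maps.
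\end{proof}

\section{A filtration of the global Weyl modules}

Write $\mu=(\alpha,\beta)$, where $\alpha$ and $\beta$ are the components for $\fsl_m$ and $\fsl_n$. Let $\W(\mu)=\W(\alpha)\otimes\W'(\beta)$ be the global Weyl module for $\fs[t]$, with generator $v$ and highest weight algebra $A_\mu$. For $k\ge0$, let $\C[D,Q]$ be the polynomial ring in the coefficients of
\[
D=t^k+D_1t^{k-1}+\dots+D_k,\qquad Q=Q_0t^{k-1}+\dots+Q_{k-1},\qquad \deg D_j=\deg Q_j=j .
\]
For $0\le k\le e(\mu)$, put $B_k=A_{\mu_k}\otimes\C[D,Q]$. Define $\chi\colon\h[t]\to B_k$ to be the natural map on $(\h\cap\fs)[t]$, and by
\[
\sum_{r\ge0}\chi(H_\gamma\otimes t^r)x^{-r-1}=Q(x)/D(x).
\]
Letting the centre of $\g_0[t]$ act through $\chi$ makes $\W(\mu_k)\otimes\C[D,Q]$ a $(\g_0[t],B_k)$-bimodule.

\begin{defn}[The modules $M_k(\mu)$ and $M(\mu)$]
Let $M_k(\mu)$ be the quotient of
\[
U(\g[t])\otimes_{U((\g_0\oplus\g_1)[t])}\big(\W(\mu_k)\otimes\C[D,Q]\big)
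\]
by the sub-bimodule generated by $(X_\gamma\otimes Df)v$, $f\in\C[t]$, where the coefficients of $D$ act through $B_k$. We write $M(\mu)=M_0(\mu)$ and $\Phi_\mu(u;y)=\ch M(\mu)$.
\end{defn}

The modules $M_k(\mu)$ are global, classical versions of the quantum Weyl modules of \cite{Zha14}. Put $\Lambda=\Lambda(V^*[t]\otimes V')=U(\g_{-1}[t])$. Let $R'(\beta)\subseteq V'[t]\otimes\W'(\beta)$ be the analogue of $R(\alpha)$, generated by $e_{\bar1}[t]\otimes v$.

\begin{lemma}\label{lem:Mk}
We have
\begin{equation}\label{eq:M}
M(\mu)=\operatorname{coker}\Big(\Lambda\otimes\big(R(\alpha)\otimes_{\C[t]}R'(\beta)\big)\to\Lambda\otimes\W(\alpha)\otimes\W'(\beta)\Big).
\end{equation}
As a $B_k$-module,
\begin{equation}\label{eq:Mk}
M_k(\mu)\cong\Lambda\big(V^*\otimes V'\otimes\C[t]_{<k}\big)\otimes M(\mu_k)\otimes\C[D,Q].
\end{equation}
This respects the gradings if the factor $M(\mu_k)$ is given the character $\Phi_{\mu_k}(u;q^ky)$.
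\end{lemma}

\begin{proof}
The space $[\g_1,X_\gamma]$ is spanned by $H_\gamma$ and positive root vectors of $\fs$, and $\chi(H_\gamma\otimes Df)=0$. Hence $\g_1[t]$ kills the vectors $(X_\gamma\otimes Df)v$. The sub-bimodule they generate is therefore the $\Lambda\otimes\C[D,Q]$-span of $D\cdot R$, where $R$ is the image of the relation space in \eqref{eq:M} for the weight $\mu_k$. For $k=0$ this is \eqref{eq:M}. In general, use the decomposition $\C[D][t]=\C[D][t]_{<k}\oplus D\,\C[D][t]$, noting that $D$ has degree $k$.
\end{proof}

Let $\widetilde W(\mu)$ be defined by the relations \eqref{eq:rel}, with the second one imposed only for $h\in\h\cap\fs$. As for ordinary global Weyl modules, $S(\h[t])$ acts on $\widetilde W(\mu)$ on the right, by $(xw)\cdot h=xhw$. Let $s$ be the right action of $H_\gamma$. Then
\[
W(\lambda)=\widetilde W(\mu)/(s-\lambda(H_\gamma))\widetilde W(\mu).
\]
Let $\Omega_k$ be the component of $\widetilde W(\mu)$ of degree $-k\gamma$, and let $G_k=U(\g[t])\Omega_k$. Since $\gamma$ is simple, $\fu[t]\Omega_k=0$ and $\Omega_{k+1}=Y_\gamma[t]\Omega_k$. In particular, $\Omega_k=0$ unless $\mu_k$ is dominant, and
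\[
\widetilde W(\mu)=G_0\supseteq G_1\supseteq\dots\supseteq G_{e(\mu)+1}=0 .
\]

\begin{thm}\label{thm:filtration}
For $0\le k\le e(\mu)$, there is an isomorphism $M_k(\mu)\cong G_k/G_{k+1}$ sending $v$ to the class of $w_k=Y_\gamma(Y_\gamma\otimes t)\cdots(Y_\gamma\otimes t^{k-1})w$. Under it, the right action of $h\otimes t^r$ is multiplication by $\chi(h\otimes t^r)+\gamma(h)p_r$, where $p_r$ is the $r$-th power sum of the roots of $D$. In particular, $s$ acts by $Q_0$ if $k\ge1$, and by zero if $k=0$.
\end{thm}

\begin{proof}
By the PBW Theorem, $\Omega_k$ is a quotient of $\Lambda^k(\C[t])\otimes S(\h[t])$. Identify $\Lambda^k(\C[t])$ with the antisymmetric polynomials in $t_1,\dots,t_k$. It is free of rank one over $\C[D]$, where $D=\prod_i(t-t_i)$. The right action of $h\otimes t^r$ minus its left action is multiplication by $\gamma(h)p_r$. Hence the action of $\C[D]$ descends to $\Omega_k$, and to its image $\overline\Omega_k$ in $G_k/G_{k+1}$. Moreover, $w_k$ generates $\overline\Omega_k$ under $\C[D]$ and the left action of $\h[t]$.

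For an antisymmetric polynomial $\omega$, the element $X_\gamma\otimes f$ acts, up to a scalar, by forming $f(t_1)\omega$ and then replacing each $t_1^r$ by $H_\gamma\otimes t^r$. Since $D(t_1)=0$, the operator $X_\gamma\otimes Df$ kills $\Omega_k$ (the coefficients of $D$ being applied first). Taking the bracket with $Y_\gamma$ shows that $H_\gamma\otimes Df$ kills $\overline\Omega_k$. The quotient of $\C[D]\otimes S(H_\gamma[t])$ by these last relations is $\C[D,Q]$, via $\chi$. By integrability, $(\h\cap\fs)[t]$ acts on $\overline\Omega_k$ through $A_{\mu_k}$. Thus $\overline\Omega_k$ is a cyclic $B_k$-module. It is killed by $(\fu\oplus\C Y_\gamma)[t]$, so we obtain a surjection $\pi\colon M_k(\mu)\to G_k/G_{k+1}$ with the stated properties.

To prove that $\pi$ is injective, consider
\[
v'=X_\gamma(X_\gamma\otimes t)\cdots(X_\gamma\otimes t^{k-1})v\in M_k(\mu).
\]
Since $X_\gamma\otimes Df$ kills $v$, we have $\n^+[t]v'=0$. Also $(h\otimes t^r)v'=v'(\chi(h\otimes t^r)+\gamma(h)p_r)$, because $p_r$ is the trace of $t^r$ on $\C[D][t]/(D)$. Hence $w\mapsto v'$ defines a homomorphism $\phi\colon\widetilde W(\mu)\to M_k(\mu)$. It kills $G_{k+1}$ for weight reasons, and comparing left and right actions shows that it is $B_k$-linear on $\overline\Omega_k$. We have
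\[
\phi(w_k)=\pm v\cdot\det\big(\chi(H_\gamma\otimes t^{i+j})\big)_{0\le i,j<k}.
\]
So $\phi\pi$ is multiplication by this Hankel determinant, which is the resultant of $D$ and $Q$ up to sign. By \eqref{eq:Mk}, $M_k(\mu)$ is free over $\C[D,Q]$. Therefore $\phi\pi$ is injective.
\end{proof}

\begin{cor}\label{cor:reduction}
If $\lambda(H_\gamma)\neq0$, then
\begin{equation}\label{eq:W}
\ch W(\lambda)=\sum_{k=1}^{e(\mu)}\frac{q^{\binom k2}(u_m/y_1)^k}{(q)_k(q)_{k-1}}\prod_{r=0}^{k-1}\prod_{i,j}\Big(1+q^r\frac{y_j}{u_i}\Big)\cdot\Phi_{\mu_k}(u;q^ky).
\end{equation}
If $\lambda(H_\gamma)=0$, then $M(\mu)$ is the quotient of $W(\lambda)$ by the relations $Y_\gamma[t]w=0$, and
\begin{equation}\label{eq:W0}
\ch W(\lambda)=\begin{cases}\Phi_\mu&\text{if }e(\mu)=0,\\[2pt] \Phi_\mu+\dfrac{u_m/y_1}{1-q}\,\Phi_{\mu_1}&\text{if }e(\mu)=1.\end{cases}
\end{equation}
\end{cor}

\begin{proof}
If $\lambda(H_\gamma)\ne0$, then $s-\lambda(H_\gamma)$ is bijective on $M_0(\mu)$ and injective on the other $M_k(\mu)$. So \eqref{eq:W} follows from Theorem~\ref{thm:filtration} and \eqref{eq:Mk}.

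Let $\lambda(H_\gamma)=0$. Only the case $e(\mu)=1$ needs an argument. Here $G_1=M_1(\mu)$. The right action of $\h[t]$ generates $B_1$: one of $a_{m-1},b_1$ equals $1$, and the corresponding coroot, tensored with $t$, acts by the root of $D$. Since $sw=X_\gamma w_1$, it follows that $s\widetilde W(\mu)$ is the sub-bimodule of $M_1(\mu)$ generated by $X_\gamma v$. The quotient of $M_1(\mu)$ by it is $M(\mu_1)\otimes\C[D_1]$.
\end{proof}

\section{Convolution varieties}

Let $c=(c_1,\dots,c_k)$, with $1\le c_a<m$, be the column lengths of $\alpha$ in any order. Let $Z=Z(c)$ be the variety of points $z\in\bA^k$ together with chains of $\C[t]$-submodules
\[
V^*[t]=\cL_0\supset\cL_1\supset\dots\supset\cL_k,\qquad (t-z_a)\cL_{a-1}\subseteq\cL_a,\qquad\dim\cL_{a-1}/\cL_a=c_a .
\]
It is an iterated Grassmann bundle over $\bA^k$. We denote its fibre over $z$ by $Z_z$, and we regard $A_\alpha$ as a subalgebra of $\C[z]=\C[z_1,\dots,z_k]$. Put
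\[
\cL=\cL_k,\qquad\cT=\cL_0/\cL,\qquad\cD=(\det\cT)^{-1}.
\]
For a quasi-coherent sheaf $\mathcal F$, define
\[
\sH_p(Z,\mathcal F)=H^{\dim Z_0-p}(Z,\mathcal F\otimes\omega_{Z/\bA^k}),
\]
and similarly on the fibres. The functor $\sH_0$ is right exact and commutes with base change. For a vector bundle on a fibre, Serre duality gives $\sH_p(Z_z,\mathcal F)=H^p(Z_z,\mathcal F^*)^*$.

Locally on $Z$, the sheaf $\cL$ is a free $\mathcal O_Z[t]$-module of rank $m$. Hence each algebraic representation $N$ of $GL_m[t]$ gives an associated sheaf $N^\cL$, with $(V^*[t])^\cL=\cL$. This applies to all $\gl_m[t]$-subquotients of sums of tensor products of $V[t]$ and $V^*[t]$, since $GL_m(\C[t])$ is generated by constant and elementary matrices. It also applies to the cohomology of equivariant sheaves. The determinant of $\cL$ over $\mathcal O_Z[t]$ is trivialized by $\prod_a(t-z_a)^{c_a}$, so the sheaf $N^\cL$ depends only on the action of $SL_m[t]$ on $N$.

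\begin{lemma}\label{lem:evenZ}
We have $\sH_0(Z,\cD)\cong\W(\alpha)\otimes_{A_\alpha}\C[z]$. The image of $\sH_0(Z,\cD\otimes\cL)$ in $V^*[t]\otimes\sH_0(Z,\cD)$ is $R(\alpha)\otimes_{A_\alpha}\C[z]$.
\end{lemma}

\begin{proof}
Consider the section of $Z\to\bA^k$ on which $\cL_a$ is obtained from $\cL_{a-1}$ by multiplying the first $c_a$ basis vectors by $t-z_a$. It gives a Gysin map $\iota\colon N\otimes\C[z]\to\sH_0(Z,\cD\otimes N^\cL)$, which is equivariant for the stabilizer of the section. Let $\n_m^-$ be the strictly lower triangular matrices. We claim that if a subspace $N_0$ generates $N$ over $\n_m^-[t]$, then $\iota(N_0\otimes\C[z])$ generates $\sH_0(Z,\cD\otimes N^\cL)$ over $\n_m^-[t]$.

By pushing forward one Grassmann bundle at a time, we may assume $k=1$. Then $\sH_0$ is left adjoint to restriction from $GL_m$ to a standard parabolic subgroup, so it is generated over $\n^-_m$ by the image of $\iota$. For $i\le c_1<j$, the element $E_{ji}\otimes(t-z_1)f$ lies in the stabilizer and acts on $N\otimes\C[z]$ as $E_{ji}\otimes f$. The other root vectors of $\n_m^-[t]$ lie in the stabilizer and act as themselves. The claim follows.

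Take $N=\C$. The vector $\iota(1)$ is killed by the strictly upper triangular currents, and $E_{ii}\otimes t^j$ acts on it by $\sum_{c_a\ge i}z_a^j$. So $\sH_0(Z,\cD)$ is a quotient of the free $\C[z]$-module $\W(\alpha)\otimes_{A_\alpha}\C[z]$. For distinct $z_a$, the fibre $Z_z$ is a product of Grassmannians, and $\cD^{-1}$ is the product of their Pl\"ucker bundles. The two modules therefore have the same rank, and hence are isomorphic.

For the second assertion, take $N=V^*[t]$ and $N_0=e_m^*[t]$. Since all $c_a<m$, the last basis vector of $\cL$ along the section is $e_m^*$. So $\iota(N_0)$ maps onto $e_m^*[t]\otimes v$.
\end{proof}

For a $GL_m[t]$-equivariant $\Lambda$-module $N$, define
\[
\cE(N)=\Lambda(\cL_0\otimes V')\otimes_{\Lambda(\cL\otimes V')}N^\cL .
\]
Since $\cT$ is a vector bundle, $\cE$ is an exact functor, and $\cE(N)$ has a finite filtration with
\begin{equation}\label{eq:grE}
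\operatorname{gr}\cE(N)=\Lambda(\cT\otimes V')\otimes N^\cL .
\end{equation}
In the next theorem we also allow $n=1$. In that case $M(\alpha,0)$ is defined by \eqref{eq:M}, with $\W'(0)=\C$ and $R'(0)=V'[t]$.

\begin{thm}\label{thm:geometric}
For every dominant weight $(\alpha,\beta)$, there is an isomorphism of $\fs[t]$-equivariant $\Lambda$-modules
\[
M(\alpha,\beta)\otimes_{A_\alpha}\C[z]\ \cong\ \sH_0\big(Z,\cD\otimes\cE(M(0,\beta))\big).
\]
It is linear over $\C[z]\otimes A_\beta$ and respects the gradings up to an overall shift.
\end{thm}

\begin{proof}
We have $R(0)=V^*[t]$. So, by \eqref{eq:M}, the sheaf $\cE(M(0,\beta))$ is the cokernel of
\[
\Lambda\otimes\big(\cL\otimes_{\C[t]}R'(\beta)\big)\to\Lambda\otimes\mathcal O_Z\otimes\W'(\beta).
\]
Apply the right exact functor $\sH_0(Z,\cD\otimes-)$, which commutes with $-\otimes_{\C[t]}R'(\beta)$. By Lemma~\ref{lem:evenZ}, the resulting cokernel is the base change of \eqref{eq:M} to $\C[z]$.
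\end{proof}

The module $M(0,\beta)$ is known. Regard $\beta$ as the highest weight of a polynomial functor of $V'^*$, given by a partition $\beta^\vee$ with fewer than $n$ rows. Lemma~\ref{lem:presentation}, applied to the even space $V'^*$ and the odd space $\Pi V^*$, gives
\begin{equation}\label{eq:M0}
M(0,\beta)\cong F_{\beta^\vee}(V'^*\oplus\Pi V^*).
\end{equation}
In the same way, $M(\alpha,0)\cong F_\alpha(V\oplus\Pi V')$.

For $\psi\in\h[t]^*$ and $h\in\h$, put $\psi_h(x)=\sum_r\psi(h\otimes t^r)x^{-r-1}$. A monic polynomial is the \emph{Drinfeld polynomial} of $\psi$ at a simple root $\eta$ of $\fs$ if its logarithmic derivative is $\psi_{H_\eta}$.

\begin{cor}\label{cor:local}
Suppose that $\psi_{H_\gamma}$ is a rational function with reduced denominator $\mathsf D$. Suppose also that the Drinfeld polynomials of $\psi$ are $P_1,\dots,P_{m-2},\mathsf DP_{m-1}$ for $\fsl_m$ and $\mathsf DR_1,R_2,\dots,R_{n-1}$ for $\fsl_n$, where $\prod_iP_i$ and $\prod_jR_j$ are coprime. Then
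\[
\dim W(\psi)=2^{mn\deg\mathsf D}\prod_{i=1}^{m-1}\big(\dim\Lambda^i\C^{m|n}\big)^{\deg P_i}\prod_{j=1}^{n-1}\big(\dim\Lambda^{n-j}\C^{n|m}\big)^{\deg R_j}.
\]
\end{cor}

\begin{proof}
The module $W(\psi)$ is the fibre of $\widetilde W(\mu)$ at $\psi$ for the right action of $S(\h[t])$. The map $S(\h[t])\to B_k$ of Theorem~\ref{thm:filtration} is finite. At a point of $\operatorname{Spec}B_k$ over $\psi$, the polynomial $D$ is a multiple of $\mathsf D$ and divides both $\mathsf DP_{m-1}$ and $\mathsf DR_1$. So there is no such point unless $k=\deg\mathsf D$. In that case the fibre is one reduced point, because the Hankel determinant is invertible there and $D$ is determined by linear equations. Hence $W(\psi)$ is a fibre of $M_k(\mu)$. By \eqref{eq:Mk}, its dimension is $2^{mnk}$ times that of the fibre of $M(\mu_k)$ at $(P_i,R_j)$.

By Theorem~\ref{thm:geometric}, the latter fibre is $\sH_0(Z_z,\cD\otimes\cE(N))$, where $\mu_k=(\alpha,\beta)$ and $N$ is a fibre of $M(0,\beta)$. The action on $N$ factors through $\C[t]/I$, for an ideal $I$ prime to every $t-z_a$. Since $\cL/I\cL=\cL_0/I\cL_0$, we get $\cE(N)\cong\cE(\C)\otimes N$. So the fibre has the dimension of the tensor product of $N$ and a fibre of $M(\alpha,0)$. These two dimensions are given by \eqref{eq:M0} and Section~\ref{sec:even}.
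\end{proof}

\section{A vanishing theorem}

We first work on the central fibre. In the next three results, $V=\C^r$ may have any dimension $r$ greater than all the column lengths involved.

Fix a flag of vector spaces $T=T_0\supset\dots\supset T_k=0$ with $\dim T_{a-1}/T_a=c_a$. Let $P\subseteq G=GL(T)$ be its stabilizer, and let $\n_P$ be the nilradical of the Lie algebra of $P$. Put $\mathcal R=\n_P\times\Hom(V^*,T)$. The pairs $(t,\varphi)\in\mathcal R$ for which the image of $\varphi$ generates $T$ under $t$ form an open subset. This subset is a principal $P$-bundle over $Z_0$, and $\cT$ is the bundle associated to $T$. We use the same letter for a $P$-module and its associated bundle.

\begin{lemma}\label{lem:window}
Let $F$ be a finite-dimensional $P$-module such that all coordinates of all its weights are at least $-1$. Then
\[
H^p(Z_0,F)\cong H^p\big(P,\ \C[\n_P]\otimes S(V^*\otimes T^*)\otimes F\big)\qquad\text{for all }p .
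\]
\end{lemma}

\begin{proof}
The right side is the $P$-equivariant cohomology of $F$ on $\mathcal R$. We show that the equivariant local cohomology along the complement of the open subset vanishes. For $(t,\varphi)\in\mathcal R$, let $T'$ be the subspace generated by the image of $\varphi$, and let $\rho_a$ be the dimension of the $a$-th graded piece of $T/T'$. We stratify the complement by $\rho\ne0$. A stratum has the form $P\times^{P'}Y$, where $P'$ is the stabilizer of one such $T'$ and $Y$ is the set of pairs generating $T'$.

Choose a complement $T''$ to $T'$ compatible with the flag. Let $\tau$ be the cocharacter with weight $0$ on $T'$ and weight $1$ on $T''$. Then $Y$ is the product of an open subset of the zero weight space of $\mathcal R$ with the negative weight space. On $Y$, the normal bundle $\mathcal N$ of the stratum is a quotient of the trivial bundle whose fibre is the weight one space of $\mathcal R$. Its rank is
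\[
r\dim T''-\sum_a\rho_a(c_a-\rho_a)=\sum_a\rho_a(r-c_a+\rho_a)\ge2\dim T''.
\]
The local cohomology along the stratum is computed from the $P'$-equivariant cohomology of the bundles $F\otimes\det\mathcal N\otimes S^j\mathcal N$ on $Y$. The $\tau$-weights of $F$ are at least $-\dim T''$, so those of these bundles are positive. Functions on $Y$, and on the normal unipotent subgroup $P\cap(1+\Hom(T'',T'))$ of $P'$, have nonnegative $\tau$-weights. Since $\tau$ is central in the quotient of $P'$ by that subgroup, the cohomology vanishes.
\end{proof}

\begin{lemma}\label{lem:flop}
For all $j$ and all $p>0$, we have $H^p(G\times^P\n_P,\det T_j)=0$.
\end{lemma}

\begin{proof}
Consider the line bundles $\bigotimes_a\det(T_{a-1}/T_a)^{\eta_a}$, $\eta\in\{0,1\}^k$. If $\eta$ is weakly decreasing, the bundle is nef. It then has no higher cohomology by Kawamata--Viehweg vanishing, since $G\times^P\n_P$ has trivial canonical bundle and is projective and generically finite over an affine variety (cf.\ \cite{Bro93}). It therefore suffices to show that, when $(\eta_a,\eta_{a+1})=(0,1)$, interchanging the pairs $(c_a,\eta_a)$ and $(c_{a+1},\eta_{a+1})$ does not change the cohomology. By pushing forward along the map that forgets $T_a$, we reduce to comparing two direct images on $\gl(T)$, equivariantly, in the case $k=2$. We do this using the deformation of the stratified Mukai flop.

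Let $R,R'\subset T$ denote subspaces of dimensions $c_2$ and $c_1$, and put
\[
Y=\{(t,z,R):(t-z)R=0,\ tT\subseteq R\},\qquad Y'=\{(t,z,R'):tR'=0,\ (t-z)T\subseteq R'\}.
\]
These are vector bundles over Grassmannians. We must compare $\det R$ on $Y$ and $\det(T/R')$ on $Y'$, after restriction to $z=0$.

Neither bundle has higher cohomology. Indeed, the direct image of the first on the Grassmannian is filtered by bundles $S_\nu(T/R)\otimes S_\nu R^*\otimes\det R$. Their weights have entries $\ge0$ on $T/R$ and $\le1$ on $R$, so they are dominant or singular, and Bott's theorem applies. For the second bundle, all the weights are dominant.

If $c_2\le c_1$, the open subsets of $Y$ and $Y'$ where $t$ has rank $c_2$ are identified by $R=\im t$ and $R'=\ker t$, and $t$ gives $T/R'\cong R$. If $c_2>c_1$, we use instead the open subsets where $t-z$ has rank $c_1$. There $t-z$ gives $T/R\cong R'$, and so again $\det R\cong\det(T/R')$. In both cases the complements have codimension at least two. Hence the global sections of the two bundles are isomorphic equivariant $\C[\gl(T)][z]$-modules. Taking the cone of multiplication by $z$ completes the proof.
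\end{proof}

Now let $\nu$ be a second partition with fewer than $r$ rows, and with column lengths $c'=(c'_1,\dots,c'_l)$. Let $Z_0^+$ be the central fibre of $Z(c_1,\dots,c_k,c'_1,\dots,c'_l)$. It is a bundle over $Z_0$ with fibre $Z(c')_0$, and it carries an exact sequence
\[
0\to\cQ\to\cT_+\to\cT\to0,\qquad\cQ=\cL_k/\cL_{k+l},\qquad\cT_+=\cL_0/\cL_{k+l}.
\]

\begin{prop}\label{prop:taut}
For all $a,b\ge0$ and $p>0$, we have $H^p(Z_0^+,\cT^{\otimes a}\otimes\det\cQ\otimes\Lambda^b\cT_+^*)=0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:window} to $Z_0^+$, so that $T$ now corresponds to $\cT_+$. Let $F$ be the $P$-module corresponding to $\cT^{\otimes a}\otimes\det\cQ$; its weights are nonnegative. By the Cauchy formula,
\[
H^p(Z_0^+,F)=\bigoplus_\kappa S_\kappa V^*\otimes H^p(P,\C[\n_P]\otimes S_\kappa T^*\otimes F).
\]
Suppose that the left side vanishes for all large $r$. Then all the $P$-cohomology groups on the right vanish. Applying Lemma~\ref{lem:window} to $F\otimes\Lambda^bT^*$ then gives the result for every $r$ and $b$. So we may assume that $b=0$ and that $r$ is large.

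For $a=0$, the result follows from Lemmas~\ref{lem:window} and~\ref{lem:flop}. This case, with $c$ empty, together with Lemma~\ref{lem:evenZ}, shows that the derived direct image of $\det\cQ$ on $Z_0$ is $(\Wl(\nu)^*)^\cL$. Hence $\sH_p(Z_0,\Wl(\nu)^\cL)=0$ for $p>0$ and every $\nu$. Fix $N\ge k$. By Lemma~\ref{lem:pieri}(2) and induction on $j$, for $j\le a$ we have
\[
\sH_p\big(Z_0,((V[t]/t^N)^{\otimes j}\otimes\Wl(\nu))^\cL\big)=0\qquad\text{for }p>j .
\]
The dual of $V[t]/t^N$ is $V^*[t]/t^N$. So Serre duality gives
\begin{equation}\label{eq:j}
H^p\big(Z_0,(\cL/t^N\cL)^{\otimes j}\otimes(\Wl(\nu)^*)^\cL\big)=0\qquad\text{for }p>j .
\end{equation}
Since $t^N$ kills $\cT$, the complex $\mathcal C=[\cL/t^N\cL\to\cL_0/t^N\cL_0]$, placed in degrees $-1$ and $0$, is quasi-isomorphic to $\cT\oplus\cT[1]$. Thus $\cT^{\otimes a}$ is a direct summand of $\mathcal C^{\otimes a}$ in the derived category. The term of $\mathcal C^{\otimes a}$ in degree $-j$ is a sum of copies of $(\cL/t^N\cL)^{\otimes j}$. By \eqref{eq:j}, the bundle $\cT^{\otimes a}\otimes(\Wl(\nu)^*)^\cL$ has no higher cohomology, as required.
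\end{proof}

We return to $V=\C^m$. For a $GL_m[t]$-module $N$, put
\[
\mathcal V(N)=\cD\otimes\Lambda\cT\otimes\Lambda\cT\otimes N^\cL .
\]

\begin{prop}\label{prop:amplitude}
If $\ell(\nu)<m$ and $\nu$ has $l$ columns, then $\sH_p(Z_0,\mathcal V(\Wl(\nu)))=0$ for $p>l$.
\end{prop}

\begin{proof}
In this proof, $\cE$ denotes the functor for $n=1$, and $\xi=\Pi V'$ is an odd line. Say that an equivariant $\Lambda(V^*[t])$-module $N$ is \emph{acyclic} if
\[
\sH_p(Z_0,\cD\otimes\Lambda\cT\otimes\cE(N))=0\qquad\text{for }p>0 .
\]
If $V^*[t]$ acts on $N$ by zero, the sheaf appearing here is $\mathcal V(N)$. So it suffices to resolve $\Wl(\nu)$, with this zero action, by acyclic modules in degrees $0,\dots,l$.

We first show that $\overline F_\nu(V\oplus\xi)$ is acyclic whenever $\ell(\nu)<m$. By Theorem~\ref{thm:geometric} and Lemma~\ref{lem:presentation}, this module is $\sH_0(Z(c')_0,\det\cQ^{-1}\otimes\Lambda\cQ)$. The dual of this bundle is $\Lambda\cQ$, so the higher $\sH_p$ vanish by Proposition~\ref{prop:taut}. Pushing forward along $Z_0^+\to Z_0$ gives
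\[
\sH_p\big(Z_0,\cD\otimes\Lambda\cT\otimes\cE(\overline F_\nu(V\oplus\xi))\big)=\sH_p\big(Z_0^+,\det\cT_+^{-1}\otimes\Lambda\cT\otimes\Lambda\cT_+\big).
\]
The dual of the last bundle is $\Lambda\cT\otimes\det\cQ\otimes\Lambda\cT_+^*$, and Proposition~\ref{prop:taut} applies again.

Now let $\zeta$ be an even line, and let $C_j$ be the part of $\overline F_\nu(V\oplus\xi\oplus\zeta)$ of degree $j$ in $\zeta$. An odd isomorphism $\zeta\to\xi$ induces a differential $C_j\to C_{j-1}$. It supercommutes with $\gl(V)[t]$ and with $\Hom(V,\xi)[t]$. By the K\"unneth formula, the homology of $C_\bullet$ is $\overline F_\nu(V)=\Wl(\nu)$, in degree zero, with $\Hom(V,\xi)[t]$ acting by zero. If $d=|\nu|$, then
\[
C_j=(V\oplus\xi)^{\otimes(d-j)}\otimes_{S_{d-j}}(\overline K_\nu)_{S_j}.
\]
The coinvariants $(\overline K_\nu)_{S_j}$ vanish for $j>l$, because in any rank the weights of $\Wl(\nu)$ have coordinates at most $\nu_1=l$. They form a direct summand of the restriction of $\overline K_\nu$ to $\cH_{d-j}$. By Lemma~\ref{lem:pieri}(1), $C_j$ is therefore a direct summand of a module filtered by modules $\overline F_{\kappa}(V\oplus\xi)$ with $\kappa\subseteq\nu$. Hence each $C_j$ is acyclic.
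\end{proof}

To pass from the fibres to the family, we use the following case of the acyclicity lemma \cite[Lem.~I.1.8]{PS73}. Over a regular local ring of dimension $h$, a complex $0\to C_h\to\dots\to C_0$ of finite free modules is exact in positive degrees as soon as its homology in positive degrees has finite length.

\begin{thm}\label{thm:vanishing}
If $N$ is a global Weyl module for $\fsl_m[t]$, then $\sH_p(Z,\mathcal V(N))=0$ for $p>0$. Consequently, if $n=2$, then for all $\alpha$ and $\beta$,
\[
\sH_p\big(Z,\cD\otimes\cE(M(0,\beta))\big)=0\qquad\text{for }p>0 .
\]
\end{thm}

\begin{proof}
Let $N=\W(\nu)$, where $\nu$ has $l$ columns. After the faithfully flat base change $A_\nu\subseteq\C[z_1',\dots,z'_l]$, the sheaf $\mathcal V(N)$ becomes a vector bundle on $Z\times\bA^l$. Its groups $\sH_p$ are computed, compatibly with base change, by a finite complex $C_\bullet$ of finite projective $\C[z,z']$-modules in degrees $p\ge0$.

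Fix a point $(z,z')$, and let $l'$ be the number of indices $i$ with $z'_i\in\{z_1,\dots,z_k\}$. We claim that the fibre of $C_\bullet$ at this point has no homology in degrees above $l'$. The fibre of $N$ is $N_1\otimes N_2$, where $N_1$ is the local Weyl module for these $l'$ parameters and $N_2$ is the one for the others. The bundle $N_2^\cL$ is trivial on $Z_z$, since $\cL=\cL_0$ away from the $z_a$. So we may assume $l'=l$. The locus where the fibre of $C_\bullet$ has homology above degree $l$ is closed and stable under dilations. By Proposition~\ref{prop:amplitude} it does not contain the origin, so it is empty. This proves the claim.

Suppose that $\bigoplus_{p>0}H_p(C_\bullet)\ne0$, and let $\mathfrak p$ be a minimal prime of its support, of height $h$. The locus where $l'>h$ has codimension greater than $h$. So $l'\le h$ at a general point of the subvariety defined by $\mathfrak p$. By the claim, the localization of $C_\bullet$ at $\mathfrak p$ is homotopy equivalent to a free complex of length at most $h$. Its homology in positive degrees is nonzero and of finite length, contradicting the acyclicity lemma.

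Finally, let $n=2$ and $\beta=b\omega'_1$. Since $K_{(b)}=\C[x_1,\dots,x_b]$, equation \eqref{eq:M0} gives
\begin{equation}\label{eq:Sb}
M(0,\beta)\cong S^b\big((V'^*\oplus\Pi V^*)[t]\big)=\bigoplus_jS^{b-j}(V'^*[t])\otimes\Lambda^j(V^*[t]).
\end{equation}
As an $\fsl_m[t]$-module, this is a direct sum of direct summands of the modules $V^*[t]^{\otimes j}$. By \eqref{eq:tensor}, twisted by the Chevalley involution, these have finite filtrations by direct sums of global Weyl modules. The second assertion now follows from the first and \eqref{eq:grE}.
\end{proof}

\section{The character formula}

Recall the operators $T_c$ and the functions $h_b$ of \eqref{eq:T} and \eqref{eq:h}.

\begin{thm}\label{thm:main}
Let $\g=\fsl(m|2)$, $m\ge2$. Let $\mu=\sum_ia_i\omega_i+b\omega_1'$ be any dominant weight, and put $\alpha_i=a_i+\dots+a_{m-1}$. Then
\begin{equation}\label{eq:main}
\Phi_\mu=y_2^{\,b}\prod_{i=1}^{m-1}\frac{q^{\binom{\alpha_i}2}u_i^{-\alpha_i}}{(q)_{a_i}}\cdot T_1^{a_1}\cdots T_{m-1}^{a_{m-1}}h_b .
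\end{equation}
Substituting \eqref{eq:main} in \eqref{eq:W} gives the graded character of the global Weyl module $W(\lambda)$ for every $\lambda$ with $\lambda(H_\gamma)\ne0$. Substituting it in \eqref{eq:W0} gives the graded character when $\lambda(H_\gamma)=0$ and $\min(a_{m-1},b)\le1$.
\end{thm}

\begin{proof}
Let $N$ be the module \eqref{eq:Sb} with its natural weights, so that its character is $h_b$. By Theorems~\ref{thm:geometric} and~\ref{thm:vanishing} and by \eqref{eq:grE}, the character of $M(\mu)\otimes_{A_\alpha}\C[z]$ is, up to a monomial, the Euler characteristic $\sum_p(-1)^p\ch\sH_p(Z,\mathcal V(N))$. This is $(1-q)^{-k}$ times the Euler characteristic on $Z_0$. Since $N$ is free of finite rank over the symmetric polynomials in $b$ variables, all these series are well defined.

We compute the Euler characteristic on $Z_0$ by localization, one Grassmann bundle at a time. On the Grassmannian of lattices $\cL_1$, the fixed points are indexed by the subsets $I$ of size $c_1$. At such a point, $\cL_1$ has the basis $te_i^*$ ($i\in I$), $e_i^*$ ($i\notin I$). So the character of a bundle associated to $\cL_1$ undergoes the substitution $u_i\mapsto q^{-1}u_i$, $i\in I$. The bundle $\det(\cL_0/\cL_1)^{-1}\otimes\Lambda((\cL_0/\cL_1)\otimes V')$ contributes the numerator in \eqref{eq:T}, and the Weyl character formula supplies the denominator. By induction, the Euler characteristic on $Z_0$ is $T_{c_1}\cdots T_{c_k}h_b$.

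The graded rank of $\C[z]$ over $A_\alpha$ is $(1-q)^{-k}\prod_i(q)_{a_i}$. It remains to find the monomial. The generator of $N$ has weight $y_2^{-b}$. Along the section used in Lemma~\ref{lem:evenZ}, the character of $\cT$ is $\sum_iu_i^{-1}(1+q+\dots+q^{\alpha_i-1})$. So that of $\cD$ is $\prod_iu_i^{\alpha_i}q^{-\binom{\alpha_i}2}$. Dividing by these two monomials gives \eqref{eq:main}. The remaining assertions are Corollary~\ref{cor:reduction}.
\end{proof}

\begin{rmk}
Let $m=n=2$ and $\lambda=\epsilon_1-\delta_2$. Put $f=u_1+u_2+y_1+y_2$ and $f^*=u_1^{-1}+u_2^{-1}+y_1^{-1}+y_2^{-1}$, and let $B=u_1u_2/y_1y_2$. Then $T_1f^*=ff^*+(q-1)(1-B^{-1})$, and Theorem~\ref{thm:main} gives
\[
e^\lambda\ch W(\lambda)=\frac{ff^*}{(1-q)^2}+\frac{B-1+B^{-1}}{1-q}.
\]
The component of degree zero is the generalized Kac module. It has dimension $17$, as does the universal central extension of $\mathfrak{psl}(2|2)$.
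\end{rmk}

\begin{rmk}\label{rmk:n3}
The second assertion of Theorem~\ref{thm:vanishing} is false for $n\ge3$. For instance, let $m=2$, $n=3$, $\alpha=\omega_1$ and $\beta=0$. Then $\cD\otimes\cE(\C)$ has the summand $\cT^{\otimes2}$, whose dual is $\mathcal O(-2)$ on $Z_0=\mathbb P^1$, so $\sH_1\ne0$. However, there is an isomorphism $\fsl(2|n)\cong\fsl(n|2)$ matching our triangular decompositions. Theorem~\ref{thm:main} therefore covers every $\fsl(m|n)$ with $\min(m,n)=2$.
\end{rmk}

\end{document}
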